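\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\\[1mm]}
\def\a{\alpha}\def\b{\beta}\def\s{\sigma}\def\e{\varepsilon}
\def\bC{\mathbb{C}}\def\bP{\mathbb{P}}\def\bZ{\mathbb{Z}}

\begin{document}

\title{Hertling's variance conjecture for L\^e--Yomdin surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{MSC 2020: 32S25, 32S35, 14B05, 14H50}
\centerline{Keywords: spectrum, variance, superisolated singularity, cuspidal curve}

\begin{abstract}
Hertling's conjecture on the variance of the spectrum is true in two variables, and has recently been disproved in four by singularities of Yomdin type. We study the corresponding singularities $f_d+f_{d+k}+\cdots$ in three variables. We prove the conjecture for all $d$ and $k$ when each singular point of the tangent cone is unibranch or semi-weighted homogeneous. This includes all superisolated singularities attached to rational cuspidal curves. For an arbitrary reduced tangent cone we prove it for all $k$ beyond a bound depending only on $d$.
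\end{abstract}

\section{Introduction}

Let $\a_1\le\dots\le\a_\mu$ be the spectral numbers of an isolated hypersurface singularity in $n$ variables, normalised to lie in $(0,n)$. Hertling \cite{he} conjectured that
\begin{equation}\label{conj}
\frac1\mu\sum_{i=1}^\mu\Big(\a_i-\frac n2\Big)^2\le\frac{\a_\mu-\a_1}{12}.
\end{equation}
He proved equality for weighted homogeneous singularities, and checked (\ref{conj}) in modality at most two. The conjecture was proved for irreducible plane curves by M.~Saito \cite{sa2}, and for all plane curves by Br\'elivet \cite{br}.

Becerra, Katzarkov and Lupercio \cite{bkl1,bkl2} have now shown that (\ref{conj}) fails for $n=4$; see also \cite{rem}. The examples of \cite{bkl1} are obtained by adding a power of a linear form to a homogeneous polynomial with one-dimensional singular locus. After applying Hertling's equality, the sign is decided by a Bernoulli sum over the transverse monodromy.

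Here we consider the same construction in the remaining dimension $n=3$. A \emph{L\^e--Yomdin singularity} is a germ $f=f_d+f_{d+k}+\cdots$ on $\bC^3$, with $f_j$ homogeneous of degree $j$ and $k\ge1$, such that the curve $C=\{f_d=0\}\subset\bP^2$ is reduced and $f_{d+k}$ does not vanish at any singular point of $C$. For $k=1$ these are the superisolated singularities. If $d=2$ then $f$ is of type $A$, so we assume throughout that $d\ge3$.

We call a singular point of $C$ \emph{exceptional} if its log canonical threshold is less than $3/d$. There is at most one such point (Lemma \ref{unique}). Our main result is:

\begin{thm}\label{main}
A L\^e--Yomdin singularity satisfies (\ref{conj}) in each of the following cases:
\begin{enumerate}
\item $C$ has no exceptional point.
\item The exceptional point is semi-weighted homogeneous.
\item The exceptional point is unibranch.
\item $k\ge k_0(d)$, where $k_0(d)$ depends only on $d$.
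\end{enumerate}
\end{thm}

Nothing is assumed about the other singular points, and in cases 2 and 3 there is no restriction on the Milnor number of the exceptional point. We do not prove (\ref{conj}) for all surface singularities. Among L\^e--Yomdin singularities, the case left open is that in which $k<k_0(d)$ and the exceptional point has several branches and is not semi-weighted homogeneous. This amounts to finitely many spectra for each $d$.

The paper is organised as follows. In section \ref{sec:ly} we use the Steenbrink--Saito formula to split (\ref{conj}) into one term for each singular point of $C$. As in \cite{bkl1,bkl2}, each term contains a Bernoulli sum, which may be negative. In section \ref{sec:curves} we prove a quantitative form of Br\'elivet's theorem, and deduce that non-exceptional points contribute nonnegatively.

Section \ref{sec:exc} treats the exceptional point, where the inequality can be sharp. The main step bounds the Bernoulli sum using the fact that $3dp-p^2-d^2$ has no nontrivial integer zeros. This is the quadratic form behind Orevkov's Fibonacci curves \cite{or}. Finally, in section \ref{sec:cusp} we specialise to cuspidal curves and give examples.

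\section{The spectrum of a L\^e--Yomdin singularity}\label{sec:ly}

For an isolated singularity in $n$ variables put
$$V=\sum_i\Big(\a_i-\frac n2\Big)^2,\qquad \Theta=\frac{n\mu}2-6V .$$
Since $\a_\mu=n-\a_1$, inequality (\ref{conj}) is equivalent to $\Theta\ge\a_1\mu$. Recall that $\min(\a_1,1)$ is the log canonical threshold \cite{ko}.

For a singular point $P$ of $C$, let $\mu_P,V_P,\Theta_P$ be the invariants of the plane curve germ $(C,P)$, and let $c_P$ be its threshold. With $B_2(x)=x^2-x+\frac16$, define
$$\delta_P=\Theta_P-c_P\mu_P,\qquad W_P=6\sum_{\a\in\mathrm{Sp}(P)}B_2(\{d\a\}).$$

\begin{lemma}\label{unique}
$C$ has at most one exceptional point.
\end{lemma}
\begin{pf}
For $t<3/d$ the multiplier ideal $\mathcal J(tC)$ has finite cosupport. By Nadel vanishing $H^1(\bP^2,\mathcal J(tC))=0$, so its colength is at most one.
\end{pf}

The Milnor number of $f$ is $\mu=(d-1)^3+k\sum_P\mu_P$ \cite{lm}. Hence $f$ is a $\mu$-constant deformation of $f_d+l^{d+k}$, for a general linear form $l$, and the two have the same spectrum \cite{va}. By Steenbrink and M.~Saito \cite{st2,sa1},
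\begin{equation}\label{ss}
\sum_i t^{\a_i}=\Big(\sum_{j=1}^{d-1}t^{j/d}\Big)^3+\sum_P\sum_{\a\in\mathrm{Sp}(P)}t^\a
\Big(\sum_{j=0}^{d+k-1}t^{\frac{\b+j}{d+k}}-\sum_{j=0}^{d-1}t^{\frac{\b+j}{d}}\Big),
\end{equation}
where $\b=\lceil d\a\rceil-d\a$.

Put $\tau=d(d+k)$. For a non-exceptional singular point define
\begin{equation}\label{Ggood}
G_P=\tau\Big(\Theta_P-\frac3d\mu_P\Big)+W_P .
\end{equation}
For an exceptional point define
\begin{equation}\label{Gbad}
\s=3-dc_P>0,\qquad \chi=d^2-3d+3-\mu_P,\qquad G_P=\s(d\chi-1)+\tau\delta_P+W_P .
\end{equation}

\begin{prop}\label{reduce}
If $G_P\ge0$ for every singular point $P$ of $C$, then $f$ satisfies (\ref{conj}).
\end{prop}
\begin{pf}
For every $N\ge1$,
$$\sum_{j=0}^{N-1}\Big(\a+\frac{\b+j}N-\frac32\Big)^2=N\Big((\a-1)^2+\frac1{12}\Big)+(\a-1)(2\b-1)+\frac{B_2(\b)}N .$$
The first term of (\ref{ss}) contributes $3(d-1)^3/d$ to $\Theta$, and $B_2(\b)=B_2(\{d\a\})$. Therefore
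\begin{equation}\label{theta}
\Theta=\frac3d(d-1)^3+k\sum_P\Theta_P+\frac k\tau\sum_PW_P .
\end{equation}

As $d\ge3$, the singularity is not rational, so $\a_1\le1$ is its threshold. Blowing up the origin gives $\a_1\le3/d$. If there is no exceptional point, then (\ref{theta}) gives $\Theta-3\mu/d=(k/\tau)\sum G_P\ge0$.

Suppose that $P$ is exceptional. In the blow-up, near $P$, the total transform is $z^d(h(x,y)+z^ku)$, where $h$ defines $C$ and $u$ is a unit. The Jacobian is $z^2$. Take a divisorial valuation $w$ computing $c_P$, and extend it monomially by $w(z)=w(h)/k$. This gives
$$\a_1\le\gamma:=\frac{3+kc_P}{d+k}.$$
We have $3/d-\gamma=k\s/\tau$ and $\gamma-c_P=d\s/\tau$, while $(d-1)^3-d\mu_P=d\chi-1$. So (\ref{theta}) gives
$$\frac\tau k(\Theta-\gamma\mu)=G_P+\sum_{Q\ne P}\big(\tau(\Theta_Q-\gamma\mu_Q)+W_Q\big).$$
Since $\gamma<3/d$, the right-hand side is at least $\sum_QG_Q\ge0$.
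\end{pf}

\section{Plane curve singularities}\label{sec:curves}

We now fix $P$ and drop it from the notation. An ordinary double point has $\mu=\Theta=c=W=1$. It is not exceptional and has $G>0$, so we exclude it from now on. For a positive integer $n$ write
$$L(n)=\gcd(n,d)^2/n .$$
Thus $1/n\le L(n)\le\gcd(n,d)$ and $L(mn)\ge L(n)/m$.

\subsection{\sc the resolution graph}

Take the minimal embedded resolution, with exceptional curves $E_i$, multiplicities $N_i$ and log discrepancies $\nu_i$. Put $c_i=\nu_i/N_i$ and $b_i=-E_i^2$. Each branch of the strict transform is drawn as an arrow, with $N=\nu=1$ at its head. Arrows count as edges. Let $\chi_i$ be $2$ minus the valence of $E_i$.

By A'Campo \cite{ac}, the monodromy has characteristic polynomial $(t-1)\prod(t^{N_i}-1)^{-\chi_i}$. Since $6\sum_{j \bmod N}B_2(\{dj/N\})=L(N)$, we obtain
\begin{equation}\label{acampo}
\mu=1-\sum_i\chi_iN_i,\qquad W=1-\sum_i\chi_iL(N_i).
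\end{equation}
We also use the identity of Denef and Loeser \cite{dl},
\begin{equation}\label{top}
\sum_i\frac{\chi_i}{\nu_i}+\sum_{\text{edges }ij}\frac1{\nu_i\nu_j}=1 .
\end{equation}

A formula for the variance of a plane curve was given in \cite{br}. We derive the version that we need.

\begin{lemma}\label{thetagraph}
$\displaystyle\Theta=\sum_i\chi_i\Big(\frac1{N_i}-\nu_i\Big)+\sum_{\text{\rm edges }ij}\frac{\gcd(N_i,N_j)^2}{N_iN_j}$.
\end{lemma}
\begin{pf}
Let there be $n$ exceptional curves and $r$ branches. Write $\ell$ for the sum over edges in the statement, and $\sum'$ for a sum over the feet of the arrows. By \cite{st1}, the spectral number $1$ has multiplicity $r-1$, and $\a\in(0,1)$ has multiplicity
$$\sum_{i:\ \a N_i\in\bZ}\Big(-1+\sum_{j\sim i}\{\a N_j\}\Big)+\#\{\text{edges }ij:\ \a N_i,\a N_j\in\bZ\}.$$
Terms invariant under $\a\mapsto1-\a$ do not contribute to $T=\sum_{\a<1}(\a-\frac12)$. So $T=\sum_i\sum_{j\sim i}s(N_j,N_i)$, where $s$ is the Dedekind sum. Applying reciprocity on each edge, and using $\sum_{j\sim i}N_j=b_iN_i$, we find
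$$12T=\sum_i b_i+{\sum}'N_i+\ell-3(n-1+r).$$

Now $V=2\sum_{\a<1}(1-\a)^2$ and $(1-\a)^2=B_2(\a)-(\a-\frac12)+\frac13$. Using (\ref{acampo}) with $d$ replaced by $1$,
$$6V=1-\sum_i\chi_i/N_i+2\mu-3(r-1)-12T .$$
Hence
$$\Theta=\sum_i\chi_i/N_i+\ell+\Big(\sum_i(b_i-3)+{\sum}'N_i-\mu-1\Big).$$

Let $K=\sum(\nu_i-1)E_i$ and $E=\sum E_i$, and let $S$ be the strict transform. Then $-\chi_i=(K+E+S)E_i$, $K^2=-n$ and $(K+E)E=-2$. Intersecting $K+E+S$ with $\sum N_iE_i$ and with $K+E$ gives
$$\mu-1={\sum}'(N_i-\nu_i),\qquad -\sum_i\chi_i\nu_i=\sum_i(b_i-3)-2+{\sum}'\nu_i .$$
So the bracket above equals $-\sum\chi_i\nu_i$.
\end{pf}

\subsection{\sc a lower bound for $\delta$}

A \emph{node} is a vertex of valence at least three, and a \emph{leaf} is an exceptional vertex of valence one. Each leaf $l$ is joined to a node $v$ by a chain, called a dead branch, and $N_v=p_lN_l$ for an integer $p_l\ge2$. The other chains join a node to a node or to an arrowhead. We call them \emph{live}.

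We use the following standard facts \cite{wa}. A node has at most two leaves. If it has two, then their numbers $p_l$ are coprime integers $a,b$, and $\nu_v=a+b$. The first exceptional curve, which is the only one with $\nu=2$, carries no dead branch. If there is only one node, the germ is semi-weighted homogeneous.

We also use two results from \cite[\S3]{ve}, the first due to Loeser.
\begin{enumerate}
\item For each neighbour $j$ of an exceptional vertex $i$, we have $\nu_j-c_iN_j\le1$.
\item The vertices with $c_i=c$, which we call \emph{minimal}, span a connected subgraph. The number $c_i$ strictly increases along every path leading away from it.
\end{enumerate}

For a node $v$ put $\kappa_v=-\chi_v$ and, summing over its leaves,
$$m_v=\kappa_vN_v-\sum_lN_l>0,\qquad
R_v=\frac{N_v+\kappa_v-\sum_lp_l}{\nu_v},\qquad
\Lambda_v=\sum_lL(N_l)-\kappa_vL(N_v).$$
Then (\ref{acampo}) reads $\mu=1+\sum m_v$ and $W=1-\sum\Lambda_v$.

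\begin{prop}\label{delta}
A node with two leaves is minimal, and
$$\delta\ \ge\ \sum_v(c_v-c)(m_v-R_v)\ \ge\ \frac13\sum_v(c_v-c)\,m_v .$$
If there is more than one node, then $\delta>0$.
\end{prop}
\begin{pf}
Along a chain, both $N$ and $\nu$ satisfy $b_ix_i=x_{i-1}+x_{i+1}$. So $g=\gcd(N_i,N_{i+1})$ and $D=\nu_{i+1}N_i-\nu_iN_{i+1}$ are constant, and
$$c_{i+1}-c_i=\frac D{N_iN_{i+1}},\qquad \frac1{c_i}-\frac1{c_{i+1}}=\frac D{\nu_i\nu_{i+1}} .$$
For each chain put $\ell=\sum g^2/(N_iN_{i+1})$ and $\lambda=\sum1/(\nu_i\nu_{i+1})$.

On a dead branch, oriented towards the leaf, $g=D=N_l$. Therefore
\begin{equation}\label{dead}
\ell=\nu_l-c_vN_l,\qquad \lambda+\frac1{\nu_l}=\frac1{c_vN_l},\qquad \gcd(p_l,\nu_v)=1 .
\end{equation}
Moreover $\nu_j-c_vN_j=1/p_l$ for the neighbour $j$ of $v$ on this branch. By adjunction, the numbers $1-(\nu_j-c_vN_j)\ge0$ have sum $2$ over all neighbours of $v$. If $v$ has two leaves, each remaining number is therefore at most $1/a+1/b<1$. So every neighbour has $c_j>c_v$, and $v$ is minimal.

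Put $Z_v=\sum_l1/N_l-\kappa_v/N_v$. By (\ref{dead}), Lemma \ref{thetagraph} and (\ref{top}) become
$$\Theta=\sum_v(m_vc_v+Z_v)+\sum_{\rm live}\ell,\qquad 1=\sum_vZ_v/c_v+\sum_{\rm live}\lambda .$$
Hence
$$\delta=\sum_v(c_v-c)(m_v+Z_v/c_v)+\sum_{\rm live}(\ell-c\lambda).$$
There are three kinds of live chain.
\begin{enumerate}
\item From a node $v$ to an arrowhead. Here $g=1$ and $\ell=c_v\lambda\ge c\lambda$.
\item Between two minimal nodes. Here $\ell=(gc)^2\lambda$, and $gc$ is a positive integer. As $c<1$, we have $\ell>c\lambda$.
\item Between nodes $u,v$ with $c_u<c_v$. Here $\lambda\le1/c_u-1/c_v$, so $c\lambda\le(c_v-c)/c_v$.
\end{enumerate}
Each node is the upper end of at most one chain of the third kind. Since $(1-Z_v)/c_v=R_v$, the first inequality follows.

For the second we check that $R_v\le\frac23m_v$ at a non-minimal node. If $\nu_v\ge3$, use $m_v\ge N_v(\kappa_v-\frac12)$ when $v$ has a leaf, and $m_v=N_v\kappa_v$ when it has none. If $\nu_v=2$, then $v$ has no leaf and $N_v\ge3$, so $(N_v+\kappa_v)/2\le\frac23N_v\kappa_v$.

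Finally, if there are two or more nodes, then either one is non-minimal or there is a chain of the second kind. In both cases $\delta>0$.
\end{pf}

\subsection{\sc non-exceptional points}

\begin{lemma}\label{Lambda}
Let $v$ be a node, and put $g_v=\gcd(N_v,d)$.
\begin{enumerate}
\item If $v$ has one leaf $l$, then $\Lambda_v\le(1-1/p_l)L(N_l)\le(1-1/p_l)g_v$.
\item If $v$ has two leaves and $N_v=eab$, then $\Lambda_v\le\max\{L(e),L(ea),L(eb)\}\le g_v$.
\item If $c_v=3/d$, then $\Lambda_v\le0$.
\end{enumerate}
\end{lemma}
\begin{pf}
Part 1 follows from $L(N_v)\ge L(N_l)/p_l$.

For part 2, write $L(ea)=L(e)A$ and $L(eb)=L(e)B$. As $a$ and $b$ are coprime, $L(eab)=L(e)AB$. Now use $A+B-AB\le\max\{1,A,B\}$.

For part 3, (\ref{dead}) shows that $3N_l/d=\nu_v/p_l$ has denominator exactly $p_l$. So $p_l$ divides $d/\gcd(N_l,d)$, whence $g_v=p_l\gcd(N_l,d)$ and $L(N_l)=L(N_v)/p_l$. Finally $\sum_l1/p_l\le1\le\kappa_v$.
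\end{pf}

\begin{prop}\label{good}
If $c\ge3/d$, then $G\ge0$.
\end{prop}
\begin{pf}
Put $w_v=1$ if $v$ is minimal, and $w_v=\frac13$ otherwise. By Proposition \ref{delta},
$$\Theta-\frac3d\mu=\delta+\Big(c-\frac3d\Big)\mu\ge\sum_vw_vm_v\Big(c_v-\frac3d\Big).$$
So it suffices to show, for each node with a leaf, that
\begin{equation}\label{nodeineq}
(d+1)\,w_v\,\frac{m_v}{N_v}\,(d\nu_v-3N_v)\ge\Lambda_v .
\end{equation}
If $d\nu_v=3N_v$, this is Lemma \ref{Lambda}(3). Otherwise $d\nu_v-3N_v\ge g_v$.

If $v$ has one leaf, then $m_v/N_v\ge1-1/p_l$, and Lemma \ref{Lambda}(1) applies. If $v$ has two leaves, then $w_v=1$. By Lemma \ref{Lambda}(2) it is enough that $(d+1)(\kappa_v-1/a-1/b)\ge1$. This fails only for $\kappa_v=1$, $\{a,b\}=\{2,3\}$ and $d\le4$. In that case $5/(6e)=c\ge3/d$ forces $e=1$ and $d=4$, and both sides of (\ref{nodeineq}) equal $5/3$.
\end{pf}

\section{The exceptional point}\label{sec:exc}

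Throughout this section $c<3/d$. We use the notation (\ref{Gbad}), and put $\e=d\s$. Whenever $c=1/p+1/q$ and $\mu=(p-1)(q-1)+\Delta$, direct expansion gives
\begin{equation}\label{key}
(d^2-pq)(1-c)=\chi+\Delta-2+\e .
\end{equation}

\subsection{\sc semi-weighted homogeneous points}

In suitable local coordinates $x,y$, of coprime weights $b,a$, the initial form is the reduced polynomial
$$x^{\iota_1}y^{\iota_2}\prod_{i=1}^r(x^a+\lambda_iy^b),\qquad r\ge1,\quad \iota_1,\iota_2\in\{0,1\}.$$
Its weighted degree is $N=rab+\iota_1b+\iota_2a$. Put $p=N/b$ and $q=N/a$. Then $p,q\ge2$, $c=1/p+1/q$ and $\mu=(p-1)(q-1)\ge2$. The number $p$ is an integer if $\iota_2=0$, and $q$ is an integer if $\iota_1=0$. By (\ref{acampo}),
\begin{equation}\label{Wqh}
W=1+rL(N)-(1-\iota_2)L(p)-(1-\iota_1)L(q),
\end{equation}
where terms with coefficient zero are omitted. Since $\delta\ge0$, we have $G\ge\e\chi-\s+W$.

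\begin{prop}\label{qh1}
If $P$ is semi-weighted homogeneous and $\chi\ge1$, then $G\ge0$.
\end{prop}
\begin{pf}
We may assume $W<0$. If $\iota_1=\iota_2=0$, then $rL(N)\ge L(p)L(q)$, so $W\ge(1-L(p))(1-L(q))$. If $\iota_1=1$ and $\iota_2=0$, then $rL(N)\ge L(p)/b\ge L(p)/q$. So, after exchanging $x$ and $y$ if necessary, $p$ is an integer and
\begin{equation}\label{Wlow}
L(p)>1,\qquad W\ge-(L(p)-1)(1-1/q).
\end{equation}

Put $g=\gcd(p,d)$ and $\psi=3d-p-d^2/p$. The integer $p\psi=3dp-p^2-d^2$ is divisible by $g^2$. It is nonzero because $\sqrt5$ is irrational. Hence $L(p)\le|\psi|$. On the other hand $q(1-c)=(\mu-1)/p$, so (\ref{key}) gives
$$\psi=\e+\frac{d^2-pq}q=\e+(\chi-2+\e)\frac p{\mu-1}.$$

We claim that $\psi>0$. Otherwise $\chi=1$ and $1<|\psi|<p/(\mu-1)$, so $p\in\{\mu,\mu+1\}$ with $\mu=(d-1)(d-2)$. Then $1-c<1/q\le\frac12$, which forces $d\le5$. The possibilities are $p=2,3$ for $d=3$, $p=6,7$ for $d=4$, and $p=12,13$ for $d=5$. Each has $\psi>0$, a contradiction.

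We may therefore substitute $L(p)\le\psi$ in (\ref{Wlow}). Put
$$\theta=\Big(1-\frac1q\Big)\frac p{\mu-1}=\frac{1-1/q}{q(1-c)} .$$
Since $1-1/q+\theta=\mu/(\mu-1)$, we obtain
\begin{equation}\label{Gqh}
G\ge(\chi-1)(\e-\theta)+1-\s-\frac{\e-1}{\mu-1}.
\end{equation}

Next we bound $\s$. Let $M=(d-1)(d-2)\ge\mu$ and $q'=1+M/(p-1)\ge q$. Since $p-1$ is an integer, $p+q'\ge2d-1$. Therefore
$$c\ge\frac1p+\frac1{q'}=\frac{p+q'}{M-1+p+q'}\ge\frac{2d-1}{d(d-1)},\qquad\text{so}\qquad \s\le\frac{d-2}{d-1}.$$

{\bf Case 1:} $\chi=1$. Then $\mu=M$ and $\e-1\le(\mu-1)/(d-1)$. So the right-hand side of (\ref{Gqh}) is nonnegative.

{\bf Case 2:} $\chi\ge2$. Then $d\ge4$, so $1-c>\frac14$ and $\theta<1$. The positive integer $N\s=3N-d(a+b)$ is divisible by $g$, and $N=pb\le pq$. Thus $\e\ge gd/(pq)$.

As $g\mid p$ and $g^2>p$, we have $gd-p\ge g(d-g+1)\ge d$. Hence $(gd-p)(1-c)>d-3\ge1$, which rearranges to $gd/(pq)>\theta$. So $\e>\theta$, and
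$$(\chi-1)(\e-\theta)\ge\e-\theta\ge\max\{0,\e-1\}\ge\frac{\e-1}{\mu-1}.$$
Since $\s<1$, (\ref{Gqh}) gives $G>0$.
\end{pf}

When $\chi\le0$ the term $\s(d\chi-1)$ is negative, and we need the geometry of $C$.

\begin{prop}\label{qh2}
If $P$ is semi-weighted homogeneous and $\chi\le0$, then $G\ge0$.
\end{prop}
\begin{pf}
For a subcurve $D\subseteq C$ of degree $d_D$ and weighted order $n_D$ at $P$, put
$$\varphi(D)=d_D^2-3d_D-\frac{n_D(n_D-a-b)}{ab}.$$
Then $\varphi(C)=\chi-2$. If $D$ is irreducible with $\rho\ge1$ branches at $P$, the genus formula gives $\varphi(D)\ge\rho-2$. If $D$ misses $P$, then $\varphi(D)\ge-2$.

Subcurves $D,D'$ without common components have coprime initial forms, so $(D\cdot D')_P=n_Dn_{D'}/(ab)$. Hence $\varphi(D+D')-\varphi(D)-\varphi(D')$ is twice their intersection number away from $P$.

Let $D_1,\dots,D_m$ be the closures of the connected components of $C\setminus\{P\}$, with degrees $d_j$ and orders $n_j$. Build up $D_j$ one irreducible component at a time, starting from one through $P$. This shows that $\varphi(D_j)\ge-1$. Since $\sum\varphi(D_j)\le-2$, we have $m\ge2$, and we may assume $\varphi(D_1)=\varphi(D_2)=-1$.

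As $m\ge2$, every irreducible component of $C$ passes through $P$. So $D_1$ and $D_2$ are irreducible and unibranch at $P$, and $n_1,n_2\in\{ab,a,b\}$. By B\'ezout, the numbers $x_j=n_j/(d_j\sqrt{ab})$ satisfy $x_ix_j=1$ for $i\ne j$.

{\bf Case 1:} all $x_j=1$. Then $a=a_0^2$ and $b=b_0^2$ are squares. With $h=a_0b_0$ we have $N=dh$ and $\varphi(D_j)=-d_j\s$. So $\s=1/d_1$ and $\chi=2-\e$. The integer $d_1=n_1/h$ is one of $h$, $a_0/b_0$, $b_0/a_0$, and so equals $h$ by coprimality. Thus $\e=d/h$.

Now $L(N)=\e$. Each of $L(p)$, $L(q)$ that occurs in (\ref{Wqh}) also equals $\e$, and $r\ge\e-\iota_1-\iota_2$. Hence $W\ge(1-\e)^2$, and
$$G\ge\e(2-\e)-\s+(1-\e)^2=1-\s\ge0 .$$

{\bf Case 2:} not all $x_j=1$. Then $m=2$ and $\chi=0$. As $r\ge1$, we may assume $n_2=ab$. The equation $\varphi(D_2)=-1$ then says that $(d_2-1)(d_2-2)=(a-1)(b-1)$.

If also $n_1=ab$, then $d_1\ne d_2$ solves the same equation. So $C$ is a conic with a tangent line.

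Otherwise we may assume $n_1=b$, so that $d_1d_2=b$. The equation $\varphi(D_1)=-1$ gives $d_1\le2$. If $d_1=2$, then $2d_2-1$ divides $(d_2-1)(d_2-2)$, and hence divides $3$. The value $d_2=2$ belongs to Case 1, and $d_2=1$ is again a conic with a tangent line. If $d_1=1$, then $b=d-1$ and $a=d-2$.

In every case $P$ has the topological type of $x(x^{d-2}+y^{d-1})$. By (\ref{Wqh}),
$$W=1+\frac1{(d-1)^2}-\frac1{d-1}=\s ,$$
so $G\ge W-\s=0$.
\end{pf}

\subsection{\sc unibranch points}

\begin{prop}\label{uni}
If $P$ is unibranch, then $G\ge0$.
\end{prop}
\begin{pf}
The genus formula gives $\chi\ge1$. By Proposition \ref{qh1} we may assume that $P$ has $t\ge2$ Puiseux pairs. The nodes then form a sequence $v_1,\dots,v_t$, each of valence three \cite{wa}. We index their data by $1,\dots,t$.

The first node has two leaves, of multiplicities $p=ea$ and $q=eb$, where $2\le a<b$ are coprime and $e\ge2$. It is minimal, with $N_1=eab$ and $c=1/p+1/q\le5/(6e)$.

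Each later node $v_j$ has one leaf, of multiplicity $N_j/p_j$, where $(p_j,q_j)$ is its Newton pair. With $e_j=p_{j+1}\cdots p_t$ we have $e_1=e$ and
$$N_j=p_jN_{j-1}+q_je_{j-1},\qquad \nu_j=p_j\nu_{j-1}+q_j .$$
The numbers $u_j=\nu_j-cN_j$ satisfy $u_1=0$ and $u_j=p_ju_{j-1}+q_j(1-ce_{j-1})\ge\frac16$ for $j\ge2$.

Put $\Delta_j=q_je_j(e_{j-1}-1)$ and $\Delta=\sum_{j\ge2}\Delta_j\ge e-1$. Solving the recursions gives $\mu=(p-1)(q-1)+\Delta$ and
\begin{equation}\label{U}
U:=\sum_{j\ge2}\Big(1-\frac1{p_j}\Big)u_j=\sum_{j\ge2}\Delta_j\Big(\frac1{e_{j-1}}-c\Big)\ge\frac\Delta{6e}\ge\frac1{12}.
\end{equation}
In particular $\mu\ge16$, so $d\ge6$. By (\ref{key}), $pq<d^2$.

For $j\ge2$ we have $\nu_j\ge11$, so $R_j\le N_j/11\le\frac2{11}m_j$. Proposition \ref{delta} therefore gives $\delta\ge\frac9{11}U$.

If $n/d=n'/d'$ in lowest terms, then $L(n)=d/(n'd')$. Thus $L(n)\le d/2$ unless $n=d$, and $L(n)\le d/3$ unless $n\in\{d/2,d,2d\}$. The later leaves have multiplicity greater than $N_1=(a+b)/c>5d/3$. So Lemma \ref{Lambda}(1) and $u_j\ge\frac16$ give $\sum_{j\ge2}\Lambda_j\le3dU$.

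Since $\frac9{11}d(d+1)-3d\ge\frac5{11}d^2$ for $d\ge6$, we conclude that
\begin{equation}\label{Guni}
G\ge\s(d\chi-1)+\frac5{11}d^2U+1-\Lambda_1 .
\end{equation}
By Lemma \ref{Lambda}(2), $\Lambda_1\le\max\{L(e),L(p),L(q)\}$. The inequality $pq<d^2$ gives $e<d/2$ and $p<d$. This leaves three cases.

{\bf Case 1:} neither $p$ nor $q$ lies in $\{d/2,d,2d\}$. Then $\Lambda_1\le d/3$. By (\ref{U}) and (\ref{Guni}),
$$G\ge\frac{5d^2}{132}+1-\frac d3>0 .$$

{\bf Case 2:} $q\ne d$, and $p$ or $q$ lies in $\{d/2,2d\}$. Then $\Lambda_1\le d/2$. The positive integer $N_1\s$ is divisible by $\gcd(N_1,d)\ge d/2$, and $N_1=pq/e<d^2/2$. So $\s>1/d$ and $\s(d\chi-1)>\frac56$. Hence
$$G\ge\frac{5d^2}{132}+\frac{11}6-\frac d2>0 .$$
In both cases the quadratic has negative discriminant.

{\bf Case 3:} $q=d$. Then $\Lambda_1\le d$, $e\le d/3$ and $p\le d-2$, so
$$\chi+\Delta=(d-1)(d-1-p)+1\ge d .$$
Also $\s=(2p-d)/p$, so that $\s<1<\e$. By (\ref{U}), $\frac5{11}d^2U\ge\frac5{22}d\Delta\ge\Delta$. Thus (\ref{Guni}) gives $G\ge\chi+\Delta-d+1-\s>0$.
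\end{pf}

\subsection{\sc proof of the main theorem}

By Propositions \ref{reduce} and \ref{good}, it suffices to show that $G_P\ge0$ at the exceptional point, if there is one. This proves case 1 of Theorem \ref{main}. Case 2 follows from Propositions \ref{qh1} and \ref{qh2}, and case 3 from Proposition \ref{uni}.

For case 4 we may assume that $P$ is not semi-weighted homogeneous. Then $\delta_P>0$ by Proposition \ref{delta}. The only term of (\ref{Gbad}) depending on $k$ is $d(d+k)\delta_P$, so $G_P\ge0$ for large $k$. The bound depends only on $d$ and the topological type of $P$, and only finitely many types occur on reduced curves of degree $d$. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Cuspidal tangent cones}\label{sec:cusp}

We record the consequences for the most familiar tangent cones. Every singular point of a line arrangement is homogeneous, so cases 1--3 of Theorem \ref{main} give:

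\begin{cor}
If $C$ is a cuspidal curve of any genus, or a line arrangement, then every L\^e--Yomdin singularity with tangent cone $C$ satisfies Hertling's conjecture. In particular, the conjecture holds for the superisolated singularity of every rational cuspidal plane curve.
\end{cor}

Rational unicuspidal curves show how little room there is. They have $\chi=1$, and those with one Puiseux pair $(p,q)$ are classified in \cite{flmn}. For these $\delta=0$, so at an exceptional cusp
$$G=\s(d-1)+(1-L(p))(1-L(q)).$$
For $(p,q)=(d-1,d)$ the two terms are $d-2$ and $-(d-2)$. So $G=0$, in agreement with Hertling's equality for $x^d+y^{d-1}z+z^{d+k}$. For $d\ge4$ even and $(p,q)=(d/2,2d-1)$,
$$G=\frac{(d-1)^2}{2d-1}-\frac{(d-1)(d-2)}{2d-1}=\frac{d-1}{2d-1}.$$
Here the Bernoulli sum is negative and of size about $d/2$, while $G$ stays below $\frac12$.

\end{document}
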